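\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gt}{\tilde g}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Parameter-Free Critical Line of a Josephson-Coupled Bilayer Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling between two planar Bose gases lowers the density at which they become superfluid.
We derive this phase boundary from the microscopic model, without adjustable constants.
For the classical-field bilayer we prove that the symmetric field behaves as one layer with half the interaction, with explicit error bounds that are uniform in system size and hold through the transition.
Together with the known critical constants of one layer, this gives the critical phase-space density $\D_c=\frac12[\ln(760/\gt)-\ln(1-e^{-2J/k_BT})]$ for weak interaction $\gt$ and tunneling $J$ well above $\gt k_BT$.
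With the first correction, which we calculate perturbatively, the prediction is $\D_c=5.9$ where $5.4(6)$ has been measured.
We also prove that, at every nonzero coupling, the common mode orders on the same line as the one-body correlations, while the relative mode keeps long-range coherence on both sides of it.
\end{abstract}

\maketitle

Two superfluid films that exchange particles stiffen each other.
A single two-dimensional (2D) layer loses its coherence at the Berezinskii-Kosterlitz-Thouless (BKT) transition, where vortex pairs unbind \cite{Berezinskii,KT}.
Josephson tunneling ties the vortices of one layer to those of the other and moves this transition to higher temperature \cite{Benfatto,Mathey}.
Two further phases have been proposed: an antisymmetric superfluid (ASF), in which only the relative phase is ordered \cite{Mathey}, and a paired phase, in which the sum of the phases is ordered but the individual layers are not \cite{Bighin}.
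Simulations of coupled mixtures and XY bilayers find instead a single transition \cite{Kobayashi,Xiao,Ponticelli}.
The inequality used in Ref.~\cite{Xiao} to exclude the paired phase was proved there for infinite coupling.

Cold atoms allow a quantitative test.
Rydow \emph{et al.}~\cite{Rydow} measured how the critical phase-space density per layer, $\D_c$, falls with the tunneling energy $J$.
They described the data with classical-field simulations, and with renormalization-group (RG) curves whose constants were optimized against those simulations.
For one layer with dimensionless interaction $\gt\ll1$ there is a sharper benchmark: $\D_c=\ln(\xi/\gt)$ and $\mu_c=(\gt k_BT/\pi)\ln(\xi_\mu/\gt)$, with $\xi=380(3)$ and $\xi_\mu=13.2(4)$ \cite{PRS,PS}.
To our knowledge, no counterpart has been established for the bilayer.
The closest results are a Bogoliubov treatment of Rabi-coupled gases \cite{Furutani} and a prescription for quasi-2D clouds, which applies the single-layer criterion to the lowest axial mode and treats the other modes in mean field \cite{HCK,Bisset}.
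Neither bounds the effect of the additional mode on the critical fluctuations.

Here we obtain the critical line of the bilayer,
\begin{align}
\D_c={}&\frac12\Big[\ln\frac{2\xi}{\gt}-\ln\big(1-e^{-2J/k_BT}\big)\Big]\nonumber\\
&-\frac{\epsilon}{2}\Big[\ln\frac{\xi}{\xi_\mu}-\frac52\Big],
\qquad \epsilon=\frac{\gt k_BT}{4\pi J},
\label{eq:main}
\end{align}
up to terms of order $\epsilon^2\ln^2\epsilon$ and terms that vanish with $\gt$.
The first line is what the quasi-2D prescription suggests for the symmetric mode.
Our main result is a nonperturbative comparison theorem which shows that it is asymptotically exact.
A second theorem identifies the correlations that change across this line.
Both theorems are unconditional statements about the lattice model simulated in Ref.~\cite{Rydow}.
Passing from them to Eq.~\eqref{eq:main} uses the numerically established scaling of one layer and the standard matching of classical and quantum gases \cite{PRS,PS}.
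The term in $\epsilon$ comes from perturbation theory in the gapped mode.

The model consists of complex fields $\psi_{\sigma x}$ on two periodic $L\times L$ lattices ($\sigma=1,2$; $L\ge3$), with in-plane hopping $J_h$ and on-site repulsion $U=2\gt J_h$.
We measure the fields in units of $(k_BT/J_h)^{1/2}$ and the chemical potential $\mu$ from the bottom of the band of one layer.
The thermal weight is then $e^{-S}$, with
\begin{align}
S={}&\sum_{\sigma,\av{xy}}|\psi_{\sigma x}-\psi_{\sigma y}|^2+j\sum_x|\psi_{1x}-\psi_{2x}|^2\nonumber\\
&+\sum_{\sigma,x}\Big(\frac u2|\psi_{\sigma x}|^4-\nu|\psi_{\sigma x}|^2\Big).
\label{eq:S}
\end{align}
Here $u=2\gt k_BT/J_h$, $j=J/J_h$ and $\nu=(\mu+J)/J_h$.
The phase-space density per layer is $4\pi\rho$, where $\rho=\av{|\psi_{\sigma x}|^2}$.
We introduce the symmetric and antisymmetric fields $a=(\psi_1+\psi_2)/\sqrt2$ and $b=(\psi_1-\psi_2)/\sqrt2$, and the susceptibility $\chi=\sum_x\av{a_0\bar a_x}$.
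The system is called normal if $\chi$ stays bounded as $L\to\infty$, and superfluid otherwise.
A threshold $\nu_c$ separates the two cases.

We compare the bilayer with a reference layer of half the interaction strength,
\begin{equation}
S_*=\sum_{\av{xy}}|a_x-a_y|^2+\sum_x\Big(\frac u4|a_x|^4-\nu_*|a_x|^2\Big),
\end{equation}
whose susceptibility and density are $\chi_*(\nu_*)$ and $\rho_*(\nu_*)$.
A free field with gap $\Delta$ has density
\begin{equation}
I(\Delta)=\frac1{L^2}\sum_{\bm k}\frac1{4-2\cos k_1-2\cos k_2+\Delta}.
\end{equation}

\emph{Theorem 1.}
Let $j\ge u>0$, $\nu_*=\nu-uI(2j)$ and $\Gamma=1+|\nu_*|/u+I(u)$. The following hold for every $L$.

(i) If $\nu<2j$, then for all $x,y$
\begin{equation}
\av{a_x\bar a_y}\ge\av{a_x\bar a_y}_*,
\label{eq:lower}
\end{equation}
where the reference layer is taken at the chemical potential $\nu_-=\nu-uI(2j-\nu)$.

(ii) The susceptibilities obey
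\begin{equation}
\Big|\frac1\chi-\frac1{\chi_*(\nu_*)}\Big|\le\frac{31\,u^2\Gamma^2}{j}.
\label{eq:chi}
\end{equation}

(iii) For $0<\delta\le u$ and $e_\delta=121\,u^2(\Gamma+1)^3/(j\delta)$,
\begin{equation}
\rho_*(\nu_*-\delta)-e_\delta\le2\rho-I(2j)\le\rho_*(\nu_*+\delta)+e_\delta .
\label{eq:rho}
\end{equation}

The bounds contain neither the system size nor the correlation length, so they survive at the transition.
Part (i) transfers superfluidity from the reference layer to the bilayer, part (ii) transfers the normal phase, and part (iii) fixes the density.
Near the transition $\Gamma$ is of order $\ln(1/u)$, while the critical region has width of order $u$ in $\nu$ \cite{PS}.
The errors are therefore negligible when $j\gg u\ln^3(1/u)$.
In the limit $u\to0$ under this condition, single-layer scaling gives (see Supplementary Material)
\begin{align}
\nu_c&=\frac{u}{4\pi}\ln\frac{128\,\xi_\mu}{u}+uI(2j)+o(u),\label{eq:nuc}\\
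4\pi\rho_c&=\frac12\Big[\ln\frac{128\,\xi}{u}+4\pi I(2j)\Big]+o(1).\label{eq:rhoc}
\end{align}
Replacing the lattice occupation numbers by Bose occupation numbers turns Eq.~\eqref{eq:rhoc} into the first line of Eq.~\eqref{eq:main}.

Two effects of opposite sign make up the second line.
Virtual excitation of $b$ weakens the repulsion of $a$ by the factor $1-5\epsilon/2$, which raises the critical density.
Interactions also widen the gap of $b$, which lowers it.
The two nearly cancel, leaving $-0.43\,\epsilon$.

Equation~\eqref{eq:main} differs from the picture given by phase-only models.
For $\gt k_BT\ll J\ll k_BT$ it becomes $\D_c=\frac12\ln(\xi k_BT/\gt J)$.
The critical density thus keeps falling after the relative phase has locked, with the universal slope $d\D_c/d\ln J=-1/2$, because the antisymmetric band is still being emptied.
It saturates only at $J\gtrsim k_BT$.
At fixed density the transition temperature is then enhanced by $2\ln(\xi/\gt)/\ln(2\xi/\gt)$.
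This is $1.85$ for $\gt=0.08$, compared with $2$ for the XY bilayer.

\begin{table}[b]
\caption{\label{tab}{\bf Critical phase-space density per layer} for $\gt=0.08$ and $T=50$~nK. The prediction is $\ln(\xi/\gt)$ at $J=0$ and Eq.~\eqref{eq:main} otherwise. The measurements are from Ref.~\cite{Rydow}; the one at $30$~Hz is for the common mode.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$J/h$ (Hz) & 0 & 30 & 100 & 300 & $\infty$\\
Predicted & 8.5 & 5.9 & 5.4 & 5.0 & 4.6\\
Measured & 10(1) & 5.4(6) & & &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the prediction with experiment.
At the strongest coupling of Ref.~\cite{Rydow} the two agree within the measurement error.
This point has $\epsilon=0.22$ and lies outside the range in which Theorem 1 is quantitative, so the comparison rests on the expansion in $\epsilon$.
We have not included the finite cloud size or the excited axial levels, and the measured uncoupled value is itself $1.5$ standard deviations above the single-layer prediction.

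For weaker coupling, dimensional analysis of the continuum theory gives $\D_c=\ln(\xi/\gt)+\Phi(\zeta)$, where $\zeta=J/\gt k_BT$ and $J\ll k_BT$.
The two ends of this universal function are
\begin{equation}
\Phi(\zeta)\simeq
\begin{cases}
-\frac12\ln(\xi\zeta)-0.034/\zeta, & \zeta\gg1,\\[2pt]
-50/\ln^2\zeta, & \zeta\to0 .
\end{cases}
\label{eq:Phi}
\end{equation}
The first is Eq.~\eqref{eq:main}.
The second follows from an RG argument and is not a theorem.
We do not determine $\Phi$ between these limits.

We now turn to the correlations that the experiment detects.
With $\phi_\sigma=\arg\psi_\sigma$, $\theta=\phi_1-\phi_2$ and $\varphi=\phi_1+\phi_2$, they are $C_{\rm rel}(x)=\av{\cos(\theta_x-\theta_0)}$ and $C_{\rm com}(x)=\av{\cos(\varphi_x-\varphi_0)}$.

\emph{Theorem 2.}
Fix any $u>0$, $j>0$ and $\nu$.
In the normal phase, $\av{\psi_{\sigma0}\bar\psi_{\sigma'x}}$ and $C_{\rm com}(x)$ decay exponentially.
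In the superfluid phase, $C_{\rm com}(x)\ge c|x|^{-16}$ for $x=(0,2n)$, $n\ge1$ and $L>5n+5$.
In both phases $C_{\rm rel}(x)\ge c$ for all $x$.
The constant $c>0$ and the decay rate are independent of $L$.

The exponent $16$ is not optimal; it serves to exclude exponential decay.
Hence $\nu_c$ is the transition of the common mode, and there is no paired phase at any coupling.
The plateau of $C_{\rm rel}$, seen numerically for the XY bilayer \cite{DeSantis}, is present at every density.
The ordering pattern ascribed to the ASF is therefore that of the whole normal phase.
Within this model, the separate critical point extracted from $C_{\rm rel}$ in Ref.~\cite{Rydow} marks a crossover, since relative coherence is never lost.

These results give bilayer experiments a benchmark of the kind available for one layer.
Raising $J/h$ to a few hundred hertz would test the slope $-1/2$, and data at different $\gt$ and $T$ should collapse onto $\Phi(\zeta)$.
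The main open problems are to calculate $\Phi$ at intermediate $\zeta$ and to remove the logarithms from the range of Theorem 1.

\setcounter{equation}{0}
\renewcommand{\theequation}{M\arabic{equation}}
\section*{Supplementary Material}

\subsection{Correlation inequalities}

We label sites by $i=(\sigma,x)$ and write $\psi_i=r_ie^{i\phi_i}$, $G_{ik}=\av{\psi_i\bar\psi_k}$ and $\av{A;A'}=\av{AA'}-\av A\av{A'}$.
Then $\chi=\sum_kG_{ik}$, and $G_{ik}\le\rho$ by the Cauchy-Schwarz inequality.
The weight has the form
\begin{equation}
\exp\Big[\sum_{i,k}t_{ik}\bar\psi_i\psi_k-\sum_iv(r_i^2)\Big],
\end{equation}
with symmetric $t_{ik}\ge0$, $t_{ii}=0$, and $v$ a convex quadratic polynomial.
So does the weight of the reference layer.
Removing a bond means setting its $t_{ik}$ to zero at fixed $v$.

\emph{Monotonicity.}
Ginibre's inequality \cite{Ginibre} concerns angles with weight $\exp\sum_{\bm m}K_{\bm m}\cos(\bm m\cdot\bm\phi)$, where the $\bm m$ are integer vectors and $K_{\bm m}\ge0$.
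It states that the functions $\cos(\bm m\cdot\bm\phi)$ have nonnegative means and covariances.
Their means therefore increase with every $K_{\bm m}$.

At fixed moduli $r$, our phases have such a weight, with couplings $2t_{ik}r_ir_k$.
If $Z(r)$ is their partition function, it follows that $\partial_{r_i}\partial_{r_k}\ln Z\ge0$ for $i\ne k$.
The moduli thus satisfy the Fortuin-Kasteleyn-Ginibre (FKG) inequality \cite{FKG,Preston}: nondecreasing functions of $r$ are positively correlated.
A similar combination of the two inequalities is used in Ref.~\cite{Chayes}.

Call $A$ admissible if it is a sum of terms $f(r)\cos(\bm m\cdot\bm\phi)$ with $f\ge0$ nondecreasing.
Its conditional mean $\av{A|r}$ is then nonnegative and nondecreasing.
Conditioning on $r$ gives, for admissible $A,A'$ and nonincreasing $h(r)\ge0$,
\begin{equation}
\av{A;A'}\ge0,\qquad \av{Ah}\le\av A\av h .
\label{eq:mono}
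\end{equation}
In particular, $\av A$ increases with $\nu$ and with every $t_{ik}$, and $\av h$ decreases.

\emph{Gaussian bounds.}
The random-walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFS} states that, for a polynomial $P$,
\begin{equation}
\av{\psi_iP}=\sum_k\sum_{\omega:i\to k}t_\omega\int dm_\omega(\tau)\,
\Big\langle h_\tau\frac{\partial P}{\partial\bar\psi_k}\Big\rangle .
\label{eq:walk}
\end{equation}
Here $t_\omega$ is the product of the couplings along the walk $\omega$, $m_\omega$ is a positive measure on local times $\tau_l\ge0$, and $h_\tau=\prod_le^{v(r_l^2)-v(r_l^2+\tau_l)}$ is nonincreasing in $r$.

Call a monomial balanced of order $q$ if it has $q$ factors $\psi$ and $q$ factors $\bar\psi$.
Its real part is admissible, and its imaginary part drops out of all averages below by conjugation symmetry.
Let $\psi_iP$ be balanced.
We apply Eq.~\eqref{eq:mono} to each term of Eq.~\eqref{eq:walk} and resum the walks, using the case $P=\bar\psi_k$.
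This gives the Gaussian inequality \cite{BFS},
\begin{equation}
\av{\psi_iP}\le\sum_kG_{ik}\av{\partial P/\partial\bar\psi_k}.
\label{eq:gauss}
\end{equation}
For a balanced monomial $O$ of order $q$, iteration yields
\begin{equation}
0\le\av O\le q!\,\rho^q .
\label{eq:mom}
\end{equation}
Using Eq.~\eqref{eq:gauss} and then its conjugate, we also find
\begin{equation}
\av{\psi_i\bar\psi_k;O}\le\sum_{l,l'}G_{il}G_{l'k}\Big\langle\frac{\partial^2O}{\partial\bar\psi_l\partial\psi_{l'}}\Big\rangle .
\end{equation}
The observable $Q=|\sum_xa_x|^2=\frac12\sum_{i,k}\psi_i\bar\psi_k$ is admissible and has mean $L^2\chi$.
There are $q^2$ ways to remove one $\psi$ and one $\bar\psi$ from $O$, so summing over $i$ and $k$ gives
\begin{equation}
0\le\av{Q;O}\le\tfrac12\,q\,q!\,\rho^{q-1}\chi^2 .
\label{eq:cov}
\end{equation}

\emph{Density bound.}
Write $S=S_0+V_0$, with $V_0=\sum_i[\frac u2r_i^4-(\nu+u)r_i^2]$.
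The Gaussian action $S_0$ has density $\rho_0=[I(u)+I(u+2j)]/2\le I(u)$.
Since $V_0$ and $e^{-V_0}$ are negatively correlated, $\av{V_0}\le\av{V_0}_0$.
Put $\beta_0=1+\nu/u$.
With $\av{r_i^4}\ge\rho^2$ and $\av{r_i^4}_0=2\rho_0^2$, we obtain $(\rho-\beta_0)^2\le\rho_0^2+(\rho_0-\beta_0)^2$.
Hence $\rho\le\beta_0+\rho_0+|\rho_0-\beta_0|$, and
\begin{equation}
\rho\le2\max\{1+\nu/u,\;I(u)\}.
\label{eq:apriori}
\end{equation}

\emph{Finite-size criterion.}
Let $G^\Omega$ be the correlation function after all bonds leaving a set $\Omega$ are removed.
For $i\in\Omega$ and $k\notin\Omega$, the Simon-Lieb inequality \cite{Simon,Lieb,BFS} reads
\begin{equation}
G_{ik}\le\sum_{l\in\Omega,\,l'\notin\Omega}G^\Omega_{il}\,t_{ll'}\,G_{l'k}.
\end{equation}
It follows from Eqs.~\eqref{eq:mono} and \eqref{eq:walk} by cutting each walk at its first exit from $\Omega$.
Take $\Omega$ to be both layers of the box $[-n,n]^2$, with $i$ at its center, and set $s_n=\sum_{l\in\Omega,l'\notin\Omega}G^\Omega_{il}t_{ll'}$.

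If $s_n<1$ for some $n$, iteration gives $G_{ik}\le\rho\,s_n^{\lfloor d/(n+1)\rfloor}$ at maximum-norm distance $d$, for all $L>2n+2$.
The system is then normal.
If $s_n\ge1$ for all $n$, every square shell contributes at least $1/2$ to $\chi$, and the system is superfluid.
The same criterion holds for the reference layer.

\subsection{Lower bound on the symmetric correlations}

We prove Theorem 1(i).
In the variables $a$ and $b$, the quartic term on each site is
\begin{align}
&\tfrac u4(|a|^4+|b|^4)+u|a|^2|b|^2+\tfrac u4(\bar a^2b^2+a^2\bar b^2)\nonumber\\
&=\tfrac u4(|a|^4+|b|^4)+\tfrac u2|a|^2|b|^2+u({\rm Re}\,\bar ab)^2 .
\label{eq:quartic}
\end{align}
The second form shows that, at fixed $a$, it is convex and even in $b$.
The quadratic form of $b$ is $-\nabla^2+2j-\nu$, with $\nabla^2$ the lattice Laplacian, and it is positive because $\nu<2j$.
By the Brascamp-Lieb inequality \cite{BL}, adding a convex function to a Gaussian action cannot increase the variance of a linear observable.
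Therefore, for every configuration $a$,
\begin{equation}
\av{|b_x|^2\,|\,a}\le I(2j-\nu).
\label{eq:BL}
\end{equation}

In this subsection we write $a_x=r_xe^{i\alpha_x}$ and $b_x=i|b_x|e^{i\beta_x}$.
The factor $i$ turns the last term in the first line of Eq.~\eqref{eq:quartic} into $-\frac u2r^2|b|^2\cos2(\alpha-\beta)$.
At fixed $r$ and $|b|$, all couplings among the angles are now ferromagnetic.
Switching off this term leaves $\alpha$ with the law it has in the reference layer at the same $r$.
Let $\gamma_{xy}(r)$ be the mean of $\cos(\alpha_x-\alpha_y)$ in that law.
Ginibre's inequality, averaged over $|b|$, gives
\begin{gather}
\av{\cos(\alpha_x-\alpha_y)|r}\ge\gamma_{xy}(r),\label{eq:g1}\\
\av{|b_x|^2\cos2(\alpha_x-\beta_x)|r}\ge0 .\label{eq:g2}
\end{gather}

Let $P(r)$ be the probability density of $r$ in the bilayer, and $P_*(r)$ that in the reference layer at $\nu_-$.
Differentiating under the integrals, we find
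\begin{align}
\partial_{r_x}\ln\frac{P}{P_*}={}&2r_x\big[\nu-\nu_--u\av{|b_x|^2|r}\big]\nonumber\\
&+ur_x\av{|b_x|^2\cos2(\alpha_x-\beta_x)|r}\nonumber\\
&+2\sum_{y\sim x}r_y\big[\av{\cos(\alpha_x-\alpha_y)|r}-\gamma_{xy}\big].
\end{align}
The three lines are nonnegative by Eqs.~\eqref{eq:BL}, \eqref{eq:g2} and \eqref{eq:g1}, respectively.
Thus $P/P_*$ is nondecreasing, as is $r_xr_y\gamma_{xy}(r)$.
Equation~\eqref{eq:g1} and the FKG inequality of the reference layer now give
\begin{equation}
\av{a_x\bar a_y}\ge\Big\langle\frac P{P_*}\,r_xr_y\gamma_{xy}\Big\rangle_*\ge\av{r_xr_y\gamma_{xy}}_* ,
\end{equation}
which is Eq.~\eqref{eq:lower}.

\subsection{Interpolation in the Josephson coupling}

We prove Theorem 1(ii) and (iii).
The method combines a Schwinger-Dyson equation with correlation inequalities, in the spirit of Ref.~\cite{BFSokal}.
We send $j\to\infty$ along a path on which the first-order effect of $b$ cancels exactly.

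\emph{An exact identity.}
Let $K=(-\nabla^2+2j)^{-1}$, $I=I(2j)$ and $B=(K^2)_{xx}$, so that $dI/dj=-2B$.
The entries of $K^2$ are nonnegative, and each row sums to $1/4j^2$.
We have $\partial S/\partial\bar b=K^{-1}b+W$, with
\begin{equation}
W_x=\frac{w_{1x}-w_{2x}}{\sqrt2},\qquad w_i=(u|\psi_i|^2-\nu)\psi_i ,
\end{equation}
and $\partial W_x/\partial b_x=u(|a_x|^2+|b_x|^2)-\nu$.
At fixed $a$, integration by parts in $\bar b$ and then in $b$ gives
\begin{align}
\av{|b_x|^2|a}&=K_{xx}-\sum_yK_{xy}\av{W_y\bar b_x|a},\\
\av{W_y\bar b_x|a}&=K_{xy}\Big\langle\frac{\partial W_y}{\partial b_y}\Big|a\Big\rangle-\sum_zK_{xz}\av{W_y\bar W_z|a}.
\end{align}
Define $N_b=\sum_x|b_x|^2$, $N=\sum_i|\psi_i|^2$ and
\begin{equation}
R=\sum_{x,y}(K^2)_{xy}\bar W_xW_y\ge0 .
\end{equation}
Summing over $x$, we obtain
\begin{equation}
\av{N_b+uBN-R\,|\,a}=L^2(I+\nu B).
\label{eq:dyson}
\end{equation}
The right side does not depend on $a$.

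\emph{The remainder.}
Each product $\bar w_iw_k$ equals $u^2O_3-u\nu(O_2+O_2')+\nu^2O_1$, with balanced monomials of the indicated orders.
In $\bar W_xW_y$ four such products appear, two with coefficient $+\frac12$ and two with $-\frac12$.
For four numbers in an interval $[0,M]$, this combination has modulus at most $M$.
Put $E=|\nu|+5u\rho$.
Equations~\eqref{eq:cov} and \eqref{eq:mom} then give
\begin{align}
|\av{Q;\bar W_xW_y}|&\le\tfrac12\chi^2(18u^2\rho^2+8u|\nu|\rho+\nu^2)\le\tfrac12\chi^2E^2,\nonumber\\
|\av{\bar W_xW_y}|&\le\rho(6u^2\rho^2+4u|\nu|\rho+\nu^2)\le\rho E^2 .\nonumber
\end{align}
Summing against $K^2$ yields
\begin{equation}
\frac{|\av{Q;R}|}{L^2}\le\frac{\chi^2E^2}{8j^2},\qquad
0\le\frac{\av R}{L^2}\le\frac{\rho E^2}{4j^2}.
\label{eq:R}
\end{equation}

\emph{The path.}
We hold $\nu_*$ fixed and increase $j$, with $\nu=\nu_*+uI(2j)$.
Along this path $|\nu|\le u(\Gamma-1)$.
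Equation~\eqref{eq:apriori} therefore gives $\rho\le2\Gamma$ and $E\le11u\Gamma$.
As $j\to\infty$ at fixed $L$, we have $\nu\to\nu_*$.
After rescaling $b$ by $j^{-1/2}$, dominated convergence shows that the law of $a$ and its moments tend to those of the reference layer.

The derivative of the action along the path is $dS/dj=2(N_b+uBN)$.
Because $Q$ depends only on $a$, Eq.~\eqref{eq:dyson} implies
\begin{equation}
L^2\frac{d\chi}{dj}=-2\av{Q;N_b+uBN}=-2\av{Q;R}.
\end{equation}
The factor $\chi^2$ in Eq.~\eqref{eq:R} now cancels, leaving
\begin{equation}
\Big|\frac{d}{dj}\frac1\chi\Big|\le\frac{121\,u^2\Gamma^2}{4j^2}.
\end{equation}
Integration from $j$ to $\infty$ proves Eq.~\eqref{eq:chi}.

\emph{The density.}
Let $p=L^{-2}\ln(Z/Z_b)$, where $Z$ is the bilayer partition function and $Z_b$ that of a free field with covariance $K$.
As $j\to\infty$, $p$ tends to $p_*(\nu_*)=L^{-2}\ln Z_*$.
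By Eq.~\eqref{eq:dyson},
\begin{equation}
\frac{dp}{dj}=-2\nu B-\frac{2\av R}{L^2}
=\frac d{dj}\Big(\nu_*I+\frac u2I^2\Big)-\frac{2\av R}{L^2}.
\end{equation}
Integrating and using Eq.~\eqref{eq:R}, we find
\begin{equation}
0\le p-\nu_*I-\frac u2I^2-p_*(\nu_*)\le\frac{121\,u^2\Gamma^3}{j}.
\label{eq:p}
\end{equation}
At fixed $j$, the function $p-\nu_*I$ is convex in $\nu_*$ with derivative $2\rho-I$.
Likewise, $p_*$ is convex with derivative $\rho_*$.
We bound $2\rho-I$ above by the forward difference quotient of step $\delta$, and below by the backward one.
Such a step raises $\Gamma$ by at most $1$.
By Eq.~\eqref{eq:p}, each quotient is within $e_\delta$ of the corresponding quotient of $p_*$.
Those lie between $\rho_*(\nu_*-\delta)$ and $\rho_*(\nu_*+\delta)$, which proves Eq.~\eqref{eq:rho}.

\subsection{Location of the critical line}

We use the scaling of one layer, which Refs.~\cite{PRS,PS} establish by dimensional analysis and simulation rather than by proof.
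For the reference layer, set
\begin{equation}
\nu_*=\frac u{4\pi}\ln\frac{128\,\xi_\mu}{u}+\frac u4X ,
\end{equation}
and take first $L\to\infty$ and then $u\to0$ at fixed $X$.
The input is that (a) the layer is superfluid for $X>0$; (b) $u\chi_*$ stays bounded for $X<0$; and (c) $4\pi\rho_*-\ln(128\xi/u)$ tends to a continuous function of $X$ that vanishes at $X=0$.

Suppose that $j/[u\ln^3(1/u)]\to\infty$, and fix $0<\eta<1$.
At bounded $X$ we have $\Gamma=O(\ln(1/u))$ and $0<\nu\le u\Gamma\le j$.
The finite-size corrections to $I$ vanish as $L\to\infty$ and are absorbed by monotonicity in the chemical potential.

The lattice dispersion is at least $4|\bm k|^2/\pi^2$, so $-I'(\Delta)\le\pi/(16\Delta)$ in infinite volume.
It follows that $0\le\nu_*-\nu_-\le u^2\Gamma/j=o(u)$.
At $X=\eta$, Eq.~\eqref{eq:lower} and (a) show that the bilayer is superfluid.
At $X=-\eta$, (b) bounds $1/\chi_*$ below by a constant times $u$.
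The right side of Eq.~\eqref{eq:chi} is $o(u)$, so the bilayer is normal.
Since $\eta$ is arbitrary, Eq.~\eqref{eq:nuc} follows.
Finally, we take $\delta=\eta u$ in Eq.~\eqref{eq:rho}.
Then $e_\delta\to0$, and (c) gives Eq.~\eqref{eq:rhoc} as $\eta\to0$.

At weak interaction, the densities of the lattice and quantum gases differ by the difference of their ideal-gas densities \cite{PRS}.
We apply this rule to each branch.
For $b$, it replaces $4\pi I(2j)$ by $-\ln(1-e^{-2J/k_BT})$.
For $a$, the small-gap form $4\pi I(\Delta)\simeq\ln(32/\Delta)$ shows that it subtracts $\ln(32J_h/k_BT)$.
Since $u=2\gt k_BT/J_h$, this turns $\ln(128\xi/u)$ into $\ln(2\xi/\gt)$, and we arrive at the first line of Eq.~\eqref{eq:main}.

\subsection{Common and relative phase correlations}

We prove Theorem 2.
Below, $c$ denotes positive constants that depend only on $u$, $j$ and $\nu$.

Removing all in-plane bonds lowers $C_{\rm rel}$ and leaves independent pairs of sites.
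Each pair has $\av{\cos\theta}\ge c$, because $j>0$.
Hence $C_{\rm rel}(x)\ge c$.

In the normal phase, $G$ decays exponentially by the finite-size criterion.
Let $O=\psi_{10}\psi_{20}\bar\psi_{1x}\bar\psi_{2x}$.
Equation~\eqref{eq:gauss} gives $\av O\le G_{10,1x}^2+G_{10,2x}^2$.
Equation~\eqref{eq:mono} gives $\av O\ge\av{|O|}C_{\rm com}(x)$, and $\av{|O|}\ge c$ by removing all bonds.
Thus $C_{\rm com}$ also decays exponentially.

In the superfluid phase we chain reflected boxes, as in Ref.~\cite{vEL}.
Write $\gamma_{ik}=\av{\cos(\phi_i-\phi_k)}$.
With any set of bonds removed,
\begin{equation}
\gamma_{ik}\ge\gamma_{il}\gamma_{lk}.
\label{eq:chain}
\end{equation}
To see this, measure all angles from $\phi_l$ and expand the cosine.
The mean of $\cos\phi_i\cos\phi_k$ is at least $\gamma_{il}\gamma_{lk}$, by Eq.~\eqref{eq:mono}.
The mean of $\sin\phi_i\sin\phi_k$ is nonnegative, because at fixed moduli and cosines the signs of the sines form a ferromagnetic Ising model.
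In particular, a step along any single bond costs only a factor $c$.

We have $s_n\ge1$, and $8(2n+1)$ bonds leave the box $\Omega$.
Some boundary site $l$ therefore has $G^\Omega_{il}\ge1/[8(2n+1)]$.
By symmetry we may place it at $(n,q)$, with $|q|\le n$.
The conditional mean of $\cos(\phi_i-\phi_l)$ given $r$ lies in $[0,1]$.
The Cauchy-Schwarz inequality and Eq.~\eqref{eq:mom} then give $(G^\Omega_{il})^2\le2\rho^2\gamma^\Omega_{il}$.
Hence $\gamma^\Omega_{il}\ge c/n^2$, and the same holds for all images of $l$ under the symmetries of the square.

Now take two such boxes, centered at $z=(-1-n,-q)$ and $z'=z+(0,2n)$.
Consider the chain
\begin{equation}
(-1,0)\to z\to z+(q,n)\to z'\to(-1,2n).
\end{equation}
Each step joins the center of one box to an image of $l$.
By Eq.~\eqref{eq:chain}, the phase correlation between the ends is at least $cn^{-8}$, using only the bonds of these two boxes.

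Attach the layer-1 sites at $0$ and $x=(0,2n)$ to the ends of this chain.
Attach the layer-2 sites at $0$ and $x$ to its mirror image on the right.
For $L>5n+5$ the two structures are disjoint.
Removing all other bonds lowers $C_{\rm com}(x)$ and factorizes it into two phase correlations, each at least $cn^{-8}$.
This completes the proof.

\subsection{First correction to the critical line}

This subsection is a perturbative calculation.
We set $\hbar=m=k_BT=1$, with $m$ the atomic mass, and take $\gt\ll J\ll1$; for larger $J$ the correction is of order $\gt$.
Only the gapped field $b$ is treated perturbatively.
Its propagator is $K(\bm k)=(k^2/2+2J)^{-1}$, so $\gt\int K(x)^2d^2x=\gt/4\pi J=\epsilon$.

By Eq.~\eqref{eq:quartic}, the two fields interact through $\gt[\,|a|^2|b|^2+(\bar a^2b^2+a^2\bar b^2)/4\,]$.
The second cumulant in $b$ adds to the action of $a$ the quartic term
\begin{equation}
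-\frac{\gt^2}2\iint K(x-y)^2\Big[|a_x|^2|a_y|^2+\frac14\bar a_x^2a_y^2\Big].
\end{equation}
Critical fluctuations have $k^2\sim\gt\ll J$, so this term is local for them and equals $-\frac58\gt\epsilon\int|a|^4$.
The interaction constant of $a$ becomes $\gt_a=(\gt/2)(1-5\epsilon/2)$.
Local terms quadratic in $a$ shift the critical chemical potential but not the critical density.
The symmetric branch therefore contributes
\begin{equation}
\D_a=\ln(\xi/\gt_a)\simeq\ln(2\xi/\gt)+\tfrac52\epsilon .
\end{equation}

Both branches feel the same Hartree-Fock energy $\gt(n_a+n_b)$, where $n_a$ and $n_b$ are their areal densities.
The gap of $b$ is thus $2J+\Delta_H$, with $\Delta_H=\gt(n_a+n_b)-\mu-J$.
To leading order, $\Delta_H=2\gt_an_a-\mu_a$, where $\mu_a=\mu+J-\gt n_b$ is the chemical potential of the equivalent single layer.
At its critical point, $\Delta_H=(\gt/2\pi)\ln(\xi/\xi_\mu)$ \cite{PRS}.
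Consequently
\begin{equation}
\D_b\simeq-\ln(1-e^{-2J})-\epsilon\ln(\xi/\xi_\mu),
\end{equation}
and $\D_c=(\D_a+\D_b)/2$ is Eq.~\eqref{eq:main}.

The leading neglected terms are the momentum dependence of the induced vertex, the induced $|a|^6$ vertex, and the second-order self-energy of $b$.
With tadpoles absorbed into the gaps, each contributes two powers of $\epsilon$ and at most two propagators of $a$ at distance $J^{-1/2}$.
Each such propagator is of order $\ln(1/\epsilon)$, which gives the error quoted after Eq.~\eqref{eq:main}.

\subsection{Renormalization-group estimate at weak coupling}

The second limit in Eq.~\eqref{eq:Phi} follows from the length-matching argument of Hikami and Tsuneto \cite{HT}.
Let $f$ be the stiffness of one layer divided by its critical value, and let $X=(\mu-\mu_c)/\gt k_BT$ be the distance from its transition.
Near $f=1$, the Kosterlitz flow with logarithmic scale $\ell$ is
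\begin{equation}
df/d\ell=-2[(f-1)^2-2\kappa'X],
\end{equation}
with $\kappa'=0.61(1)$ \cite{PS}.
For small negative $X$, vortices proliferate at $\ell_1=\pi/\sqrt{8\kappa'|X|}$.

The Josephson coupling has scaling eigenvalue $7/4$, so it locks the layers at $\ell_J=\frac47\ln(1/\zeta)$.
If locking comes first, the pair has twice the critical stiffness and few vortices, and is superfluid.
Otherwise the layers disorder before they lock.
Setting $\ell_J=\ell_1$ gives $X_c\simeq-49\pi^2/(128\kappa'\ln^2\zeta)$.
The equation of state tabulated in Ref.~\cite{PS} has slope $d\D/dX\approx8.3$ at $X=0$, so $\Phi\approx-50/\ln^2\zeta$.

\end{document}
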